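# Counting the codewords of polar codes up to weight $(3-\varepsilon)w_{\min}$ in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye et al. counted the codewords of weight less than $2w_{\min}$ in decreasing polar codes. For every $\varepsilon>0$ and every decreasing monomial code of length $N$, we compute the exact number of codewords of each weight up to $(3-\varepsilon)w_{\min}$ in time $N(\log N)^{O_\varepsilon(1)}$. We also give a formula for weight $2w_{\min}$ that is valid at all rates. Both results rest on a structure theorem for low-weight Reed–Muller codewords whose bounds are independent of the length and the degree.

## 1. Introduction

Let $V=\mathbb F_2^m$ and $N=2^m$. Words are functions $V\to\mathbb F_2$, and a *flat* is an affine subspace. Write $x_A=\prod_{a\in A}x_a$ for a monomial and $\mathbf x_B=(x_b)_{b\in B}$ for a tuple of variables.

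A nonempty family $I$ of subsets of $[m]$ is *decreasing* if it is closed under deleting an element and under replacing an element by a smaller index not in the set. The *decreasing monomial code* $C$ is the span of the $x_A$ with $A\in I$. Polar codes and the Reed–Muller codes $\mathrm{RM}(r,m)$ are examples [1]. Put $r=\max_{A\in I}|A|$ and $d=m-r$, so that $w_{\min}=2^d$. Let $\mathcal A(w)$ be the number of words of weight $w$ in $C$.

### Previous results

Bardet, Dragoi, Otmani and Tillich [1] determined $\mathcal A(w_{\min})$. Rowshan, Drăgoi and Yuan [2] determined $\mathcal A(1.5w_{\min})$. Ye, Li, Zhang, Wang, Yan and Ma [3] determined $\mathcal A(w)$ for all $w<2w_{\min}$, using the Kasami–Tokura classification [8]; see also [4].

Beyond this range, weight $2w_{\min}$ has been treated for low- and high-rate codes [5], and selected families of heavier codewords have been counted [6]. The August 2026 survey [7] lists formulas for weight $2w_{\min}$ and beyond, at all rates, as an open problem. For Reed–Muller codes alone, Kasami, Tokura and Azumi [9] reached all weights below $2.5w_{\min}$.

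General exact algorithms exist, such as [10, 11], but to my knowledge none has a polynomial time bound at weight $2w_{\min}$. Listing cannot give one, because $\mathrm{RM}(2,m)$ has $2^{\Theta(m^2)}$ words of that weight.

### New results

**Theorem 1.** For every $\varepsilon>0$ there is a deterministic algorithm that, given the indicator vector of any decreasing family $I$, computes $\mathcal A(w)$ exactly for all $w\le(3-\varepsilon)w_{\min}$ in time $O_\varepsilon\big(N(\log N)^{O_\varepsilon(1)}\big)$. The constants depend only on $\varepsilon$.

This range exceeds that of [9] even for Reed–Muller codes. The running time also improves on [3] below $2w_{\min}$, where the stated bound is roughly $N^2$. (For $\mathrm{RM}(2,m)$ and $\mu=m/2$, the sum in [3] in fact has $(m-1)!!$ terms, which is superpolynomial in $N$.)

The formula for weight $2w_{\min}$ needs some notation. Let $I_k=\{A\in I:|A|=k\}$. For disjoint $A,B\subseteq[m]$, put $D=[m]\setminus(A\cup B)$ and
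$$e(A,B)=|A|+\#\{(j,a)\in(B\cup D)\times A:j<a\}+\#\{(j,b)\in D\times B:j<b\}.$$
Write $e(A)=e(A,\varnothing)$, and write $A+j$ and $A-a$ for adding and deleting an element.

- For $A\in I_{r-2}$, let $n(A)=\#\{j\notin A:A+j\in I\}$. Let $\mathsf Q_\mu(A)$ count the alternating binary matrices of rank $2\mu$, indexed by $[m]\setminus A$, whose $(i,j)$ entry vanishes unless $A+i+j\in I$.
- For $A,A'\in I_r$, let $\Phi(A,A')=\{(a,j):a\in A\cap A',\ j\notin A\cup A',\ j<a\}$.
- For $|A|=r$ and $A\notin I$, let $\Phi(A)=\{(a,j):a\in A,\ j\notin A,\ A-a+j\in I\}$ and $k(A)=\#\{a\in A:A-a\in I\}$.
- Let $\mathsf R_\rho(\Phi)$ count the binary matrices of rank $\rho$ supported on $\Phi$.

Call $g:\mathbb F_2^k\to\mathbb F_2$ *reduced* if its support affinely spans $\mathbb F_2^k$ and it has no nonzero period. Its *density* is $\operatorname{wt}(g)/2^k$. Let $\mathcal G$ consist of the reduced functions that have some degree $s\ge3$, have density $2^{1-s}$, and are not the sum of the indicators of two flats of codimension $s$. This set does not depend on $m$ or $I$.

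**Theorem 2.** The set $\mathcal G$ is finite, and for every decreasing $I$,
$$\begin{aligned}
\mathcal A(2w_{\min})={}&\sum_{A\in I_{r-1}}2^{e(A)}
+\sum_{A\in I_{r-2}}\sum_{\mu\ge1}2^{e(A)}\big(2^{n(A)+1}-2^{2\mu+1}\big)\mathsf Q_\mu(A)\\
&+\frac12\sum_{A,A'\in I_r}\sum_{\nu\ge2}2^{e(A)+e(A')-|\Phi(A,A')|}\big(1-2^{\nu-r}\big)\mathsf R_{\nu-|A\setminus A'|}(\Phi(A,A'))\\
&+\frac12\sum_{|A|=r,\ A\notin I}\ \sum_{\nu\ge2}2^{e(A)}\big(2^{k(A)}-2^\nu\big)\mathsf R_\nu(\Phi(A))
+\sum_{g\in\mathcal G}\sum_{A,B}2^{e(A,B)}.
\end{aligned}$$
The last inner sum is over disjoint $A,B$ such that $|B|$ is the number of variables of $g$, $|A|=r-\deg g$, and $x_Ag(\mathbf x_B)\in C$.

For $\mathrm{RM}(3,5)$ the five terms are $620$, $52080$, $277760$, $0$ and $0$. Their total, $330460$, is the number of weight-8 words in the extended Hamming code of length 32.

The structural input holds at every constant multiple of the minimum distance.

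**Theorem 3.** For all $c\ge1$ and $\delta>0$ there is $s=s(c,\delta)$ with the following property. Every nonzero $f\in\mathrm{RM}(m-d,m)$ of weight at most $c2^d$ is a sum of nonzero words $f_i\in\mathrm{RM}(m-d,m)$, each supported on a flat of dimension at most $d+s$, with
$$\sum_i\operatorname{wt}f_i\le\operatorname{wt}f+\delta2^d.$$

**Scope.** The constants are effective but large, so Theorem 1 is an asymptotic result. The finite set $\mathcal G$ is not tabulated here. New families appear near $3w_{\min}$, such as sums of three flats, and they are not counted here. Reaching $4w_{\min}$ would give the whole weight distribution of $\mathrm{RM}(3,m)$, which was only recently computed for $m=11$ [12].

## 2. Preliminaries

Write $\operatorname{dir}Y$ for the direction space of a flat $Y$, and $\partial_af(x)=f(x+a)+f(x)$. Say that $f$ has *level $d$* if $\sum_xf(x)p(x)=0$ for all polynomials $p$ of degree less than $d$. By Reed–Muller duality, this means $\deg f\le m-d$. The following facts are immediate.

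- A function supported on a flat $Y$ of dimension $d+s$ has level $d$ exactly when $\deg(f|_Y)\le s$.
- If $f$ has level $d$ and $\ell$ is affine, then $\ell f$ has level $d-1$.
- Level $d$ is preserved by $\partial_a$, and by the pushforward $\pi_*f(y)=\sum_{\pi(x)=y}f(x)$ under an affine map $\pi$.

A nonzero function of level $d$ has weight at least $2^d$.

Let $Y(f)$ be the affine hull of $\operatorname{supp}f$, and let $P(f)=\{a:\partial_af=0\}$ be the space of periods. The *width* of $f\ne0$ is
$$\kappa(f)=\dim Y(f)-\dim P(f).$$

We use three known results.

**(KT)** [8] A nonzero function of level $d$ and weight less than $2^{d+1}$ has weight $2^{d+1}-2^{d+1-\mu}$ for some integer $\mu\ge1$. In suitable affine coordinates it is a monomial times a function of at most $2\mu$ other variables, so its width is at most $2\mu$. If $\mu=1$, it is the indicator of a $d$-dimensional flat.

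**(BSGR)** (Balog–Szemerédi–Gowers and Ruzsa; see [13].) Let $E(X)$ count the quadruples in $X\subseteq V$ with sum zero. If $E(X)\ge\eta|X|^3$, then some flat of size $O_\eta(|X|)$ contains $\Omega_\eta(|X|)$ points of $X$.

**(Q)** The *rank* of a polynomial $q$ of degree at most 2 is the rank of its polar form $(a,b)\mapsto\partial_a\partial_bq$. If $q$ has rank $\rho$, then it is a function of at most $\rho+1$ linear forms, and $|\mathbb E(-1)^q|\le2^{-\rho/2}$. Exactly $2^{\rho+1}$ affine functions $\ell$ make $q+\ell$ unbalanced.

## 3. Proof of Theorem 3

Let $S=\operatorname{supp}f$. If $d<2$, then $\dim Y(f)\le2c$ and we are done. Otherwise put $n=2^{d-2}$ and $K=\lceil16c\rceil$, so that $|S|\le4cn$. Implied constants in Steps 1 and 2 depend only on $c$.

**Step 1.** *Let $x\in S$ and $Z\subseteq S$ with $|Z|\le n/4$. For some $3\le k\le K$, the equation $x=y_1+\dots+y_k$ has at least $n^{k-1}/(2K)$ solutions in $S\setminus Z$.*

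Choose a uniformly random linear map $\pi:V\to\mathbb F_2^{d-2}$, and let $S'=\{y\in S:\pi(y)=\pi(x)\}$. The indicator of $S'$ has level 2, so $S'$ has even size and sum zero. Hence $x$ lies in the affine hull of $S'\setminus\{x\}$. Therefore $x=y_1+\dots+y_k$ for some affinely independent points $y_i\in S'\setminus\{x\}$, with $k\ge3$ odd.

Each point of $S\setminus\{x\}$ lies in $S'$ with probability $1/n$. By Markov's inequality, with probability at least $1/2$ the set $S'\setminus\{x\}$ avoids $Z$ and has at most $K$ points. A fixed tuple of the above kind lies in $S'$ with probability $n^{1-k}$, because the vectors $y_i+x$ have rank $k-1$. The union bound proves the claim.

**Step 2.** *$S$ is covered by $O(1)$ flats of size $O(n)$.*

Let $X\subseteq S$ have more than $n/4$ points. By Step 1 with $Z=\varnothing$, for some $3\le k\le K$ there are $\Omega(n^k)$ tuples in $X\times S^k$ with sum zero. Put $\widehat X(\xi)=\sum_{x\in X}(-1)^{\xi\cdot x}$. By Hölder's inequality, the number of these tuples is
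$$\mathbb E_\xi\,\widehat X(\xi)\widehat S(\xi)^k\le|S|^{k-3}E(X)^{1/4}E(S)^{3/4}\le|S|^{k-3/4}E(X)^{1/4}.$$
Thus $E(X)=\Omega(n^3)$. By (BSGR), a flat of size $O(n)$ contains $\Omega(n)$ points of $X$. Applying this repeatedly to the uncovered part of $S$ gives $O(1)$ flats $F_j$ of size $O(n)$ that cover $S\setminus Z$, where $|Z|\le n/4$.

Now take any $x\in S$ and apply Step 1 with this $Z$. For some $k\le K$ and some $j_1,\dots,j_k$, the sum map
$$F_{j_1}\times\dots\times F_{j_k}\longrightarrow F_{j_1}+\dots+F_{j_k}$$
has a fibre of size $\Omega(n^{k-1})$ over $x$. All its fibres have equal size, and its domain has size $O(n^k)$. Its image is therefore a flat of size $O(n)$ containing $x$. There are only $O(1)$ such images.

**Step 3: separating the flats.** Let $J$ bound the number of flats in the cover. Fix an integer $b$ with $J^32^{-b}<\min(1,\delta)$.

Suppose that all current flats have dimension at most $d+s$, and put $L=b+J(s+b)$. If two direction spaces meet in dimension greater than $d-L$, replace the two flats by their affine hull and replace $s$ by $2s+L$. After fewer than $J$ such steps, we have a cover by flats $Y_i$ of dimension at most $d+s$, where $s=O_{c,\delta}(1)$ and
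$$\dim(\operatorname{dir}Y_i\cap\operatorname{dir}Y_j)\le d-L\qquad(i\ne j).$$

Fix $i$. If $j\ne i$ and $\dim Y_j>d-b$, then $\operatorname{dir}Y_j$ has dimension at least $J(s+b)$ modulo $\operatorname{dir}Y_i$. We can therefore greedily choose $s+b$ vectors from each such $\operatorname{dir}Y_j$, all jointly independent modulo $\operatorname{dir}Y_i$. Let $\pi_i:V\to Y_i$ be an affine map that is the identity on $Y_i$ and whose linear part kills these vectors. Then $|\pi_i(Y_j)|\le2^{d-b}$ for all $j\ne i$.

The function $f_i=(\pi_i)_*f$ has level $d$ and is supported on $Y_i$. The set $\Delta=\bigcup_{i\ne j}\pi_i(Y_j)$ has size at most $J^22^{d-b}$ and contains every $Y_i\cap Y_j$ with $i\neq j$. Outside $\Delta$ we have $f_i=f1_{Y_i}$, so there the $f_i$ have disjoint supports and sum to $f$.

Hence $f+\sum_if_i$ has level $d$ and weight less than $2^d$, so it is zero. Also $\sum_i\operatorname{wt}f_i\le\operatorname{wt}f+J|\Delta|\le \operatorname{wt}f+\delta2^d$. Discard the $f_i$ that vanish. ∎

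## 4. Words of weight at most $(3-\varepsilon)2^d$

We first treat bounded degree. The approximation by derivatives follows Bogdanov–Viola [14] and Kaufman–Lovett–Porat [15]. The passage to an exact representation follows Green–Tao [16] and Kaufman–Lovett [17].

**Lemma 4.** Let $g:\mathbb F_2^n\to\mathbb F_2$ have degree at most $s$ and density at most $(3-\varepsilon)2^{-s}$. Then
$$g=h\circ\ell+(1_U\circ\ell)\,q,$$
where $\ell:\mathbb F_2^n\to\mathbb F_2^u$ is a linear surjection with $u=O_{s,\varepsilon}(1)$, $h$ is a function on $\mathbb F_2^u$, $\deg q\le2$, and $U\subseteq\mathbb F_2^u$ is empty or a flat of codimension $s-2$.

*Proof.* This is trivial for $s\le2$, so let $s\ge3$.

*Approximation.* For $j\le s-3$, any $j$-fold derivative $p$ of $g$ has density at most $3/8$. For each $x$, we therefore have $\partial_ap(x)=p(x)$ with probability at least $5/8$ over $a$. By sampling, $p$ agrees outside a set of density $\delta$ with the majority of $O(\log(1/\delta))$ of its derivatives. The $(s-2)$-fold derivatives have degree at most 2. By downward induction on $j$, the function $g$ agrees outside a set of density $2^{-s-3}$ with a function of $O_s(1)$ quadratics.

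*Regularisation.* Write this approximant as $\Gamma_0\circ\varphi$. Here $\varphi=(\ell_1,\dots,\ell_u,q_1,\dots,q_k)$ consists of independent linear forms and of quadratics, and initially $u=0$. Put
$$\theta=\min(1/8,\varepsilon/4),\qquad M=(s+1)(u+k)+\binom{s+1}2k.$$
If a nontrivial combination of the $q_i$ has rank less than $2M+2\log_2(1/\theta)$, use (Q) to replace one $q_i$ by boundedly many linear forms. Discard dependent linear forms, update $M$, and repeat. Since $k$ decreases, this stops with $u+k=O_{s,\varepsilon}(1)$.

Call a map $\psi:\mathbb F_2^{s+1}\to\mathbb F_2^{u+k}$ *admissible* if its first $u$ coordinates are affine and the others have degree at most 2. Fix $x$, and choose $a_1,\dots,a_{s+1}$ independently and uniformly. The admissible map $\omega\mapsto\varphi(x+\sum\omega_ia_i)$ has the $M$ nonconstant coefficients
$$\ell_j(a_i),\qquad\partial_{a_i}q_j(x),\qquad\partial_{a_i}\partial_{a_{i'}}q_j\quad(i<i').$$

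Consider a nontrivial combination of these coefficients as a polynomial in $(a_1,\dots,a_{s+1})$. Either it is a nonzero linear form, or one block of its polar matrix is the polar matrix of a nontrivial combination of the $q_j$. By (Q), its bias is at most $\theta2^{-M}$. By Fourier inversion, every admissible $\psi$ with $\psi(0)=\varphi(x)$ occurs with probability $(1\pm\theta)2^{-M}$. Similarly, $\varphi$ takes each value with probability $(1\pm\theta)2^{-u-k}$.

*Exactness.* Since $\deg g\le s$, we have $g(x)=\sum_{\omega\ne0}g(x+\sum\omega_ia_i)$. Each point on the right is uniformly distributed, so with probability at least $3/4$ every term agrees with $\Gamma_0\circ\varphi$. Hence $g(x)$ is the majority value of $\sum_{\omega\ne0}\Gamma_0(\psi(\omega))$ over the admissible $\psi$ with $\psi(0)=\varphi(x)$. Thus $g=\Gamma\circ\varphi$ for some function $\Gamma(y,z)$ on $\mathbb F_2^u\times\mathbb F_2^k$. The density of $\Gamma$ is at most $(3-\varepsilon)2^{-s}/(1-\theta)<3\cdot2^{-s}$.

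Every admissible $\psi$ occurs, so $\sum_\omega\Gamma(\psi(\omega))=0$ for all of them. It follows that all $(s+1)$-fold derivatives of $\Gamma(y,v_1v_1',\dots,v_kv_k')$ vanish. Every monomial $y_Ez_F$ of $\Gamma$ therefore satisfies $|E|+2|F|\le s$.

*Only one quadratic remains.* Suppose that some monomial has $|F|\ge2$, and choose one that is maximal under divisibility. It has at most $s-2$ variables and survives every assignment of the other variables. This forces density at least $4\cdot2^{-s}$, a contradiction. Hence
$$\Gamma=h(y)+\sum_ip_i(y)z_i,\qquad\deg p_i\le s-2.$$
The set $U=\bigcup_i\operatorname{supp}p_i$ has at most twice the density of $\Gamma$, hence density less than $1.5\cdot2^{-(s-2)}$. By (KT), each nonzero $p_i$ is the indicator of a flat of codimension $s-2$. The union of two distinct such flats has density at least $1.5\cdot2^{-(s-2)}$. So every nonzero $p_i$ equals $1_U$. ∎

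Fix an integer $t\ge1$ and put $T=6t+9$. We define two ways of representing a word $f$.

**Splittings.** A *piece* is a nonzero function of level $d$, weight less than $2^{d+1}$ and width at most $t$. A *splitting* of $f$ is an ordered pair $(f_1,f_2)$ of pieces with sum $f$. With $Y_i=Y(f_i)$ and $P_i=P(f_i)$, its width is
$$\kappa(f_1,f_2)=\dim\operatorname{hull}(Y_1\cup Y_2)-\dim(P_1\cap P_2).$$

**Carriers.** For a flat $W$ of dimension $d+2$, define a flat and a subspace by
$$Y_W=\operatorname{hull}(W\cup\operatorname{supp}f),\qquad P_W=\{a\in\operatorname{dir}W:\partial_af=1_W\ell\text{ for some affine }\ell\}.$$
Call $W$ a *carrier* of $f$ if $\dim Y_W-\dim P_W\le t$. Its width is
$$\kappa(f,W)=\dim Y_W-\dim(P(f)\cap\operatorname{dir}W).$$

Both widths are at least $\kappa(f)$. A splitting or carrier is *wide* if its width exceeds $T$.

**Proposition 5.** For $t=t(\varepsilon)$ large enough, every nonzero $f$ of level $d$ and weight at most $(3-\varepsilon)2^d$ has width at most $t$, or a carrier, or a splitting.

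*Proof.* Theorem 3 with $c=3$ and $\delta=\varepsilon/2$ gives at most two summands. If there are two, each has weight at most $(2-\varepsilon/2)2^d$. By (KT), each has width at most $2\log_2(4/\varepsilon)$, so they form a splitting.

If there is one, then $\dim Y(f)=d+s$ with $s=O_\varepsilon(1)$. Apply Lemma 4 to $f|_{Y(f)}$. If $U$ is empty, then $\kappa(f)\le u$. Otherwise $W=\ell^{-1}(U)$ has dimension $d+2$ and $P_W\supseteq\ker\ell$, so $W$ is a carrier. ∎

The next lemma rules out overcounting.

**Lemma 6.**

(a) If $f$ has a wide carrier $W$, then $\kappa(f)=\kappa(f,W)$, and $f$ has no other carrier.

(b) If $f$ has a wide splitting $(f_1,f_2)$, then $\kappa(f)=\kappa(f_1,f_2)$, and $f$ has exactly two splittings and no carrier.

*Proof.* (a) Note that $\partial_af=\partial_bf$ exactly when $a+b\in P(f)$. So if $a\mapsto\partial_af$ takes at most two values on a subspace, the periods in that subspace have codimension at most one.

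Suppose that an affine function $\ell$ vanishes on $\operatorname{supp}f$ but not on all of $W$. For $a\in P_W$ with $\partial_a\ell=0$, the function $\partial_af$ vanishes where $\ell=1$. It is therefore $0$ or $1_W(1+\ell)$, which gives $\kappa(f,W)\le t+2$. Thus every carrier of width greater than $t+2$ lies in $Y(f)$.

For our wide carrier, $\operatorname{dir}W$ therefore has codimension at most $t$ in $\operatorname{dir}Y(f)$. Hence $\kappa(f)\ge\kappa(f,W)-t>5t+9$.

A second carrier $W'$ would have width at least $\kappa(f)$, so it would also lie in $Y(f)$. For $a\in P_W\cap P_{W'}$, the function $\partial_af$ is supported on $W\cap W'$, which has at most $2^{d+1}$ points. A nonzero function $1_W\ell$ has weight at least $2^{d+1}$, so $\partial_af\in\{0,1_{W\cap W'}\}$. This gives $\kappa(f)\le2t+1$, a contradiction.

Finally, $W+a$ is a carrier for every period $a$. By uniqueness, $P(f)\subseteq\operatorname{dir}W$, so the two widths agree.

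(b) The weight bounds on pieces give $\dim P_i\le d\le\dim Y_i\le d+t$. Let $j=\dim(\operatorname{dir}Y_1\cap\operatorname{dir}Y_2)$. Then
$$6t+9<\kappa(f_1,f_2)\le(2d+2t-j+1)-(j-2t),$$
so
$$j\le d-t-5.\tag{1}$$

If $a\in P(f)$, then $\partial_af_1=\partial_af_2$. This function has level $d$ and is supported on $(Y_1\cup(Y_1+a))\cap(Y_2\cup(Y_2+a))$. That set has at most $4\cdot2^j<2^d$ points, so the function is zero. Thus $P(f)=P_1\cap P_2$.

If an affine $\ell$ vanishes on $\operatorname{supp}f$, then $\ell f_1=\ell f_2$ has level $d-1$ and weight at most $2^j$, so it is zero. Thus $Y(f)=\operatorname{hull}(Y_1\cup Y_2)$, and the widths agree. Moreover $\dim Y(f)\ge2d-j>d+2+t$, which excludes a carrier.

Any other splitting $(f_1',f_2')$ is now wide, so it also satisfies (1). The set $\operatorname{supp}f_1\setminus Y_2$ has at least $2^{d-1}$ points and lies in $Y_1'\cup Y_2'$. After a possible swap, $|Y_1\cap Y_1'|\ge2^{d-2}$. Then $\operatorname{dir}Y_1\cap\operatorname{dir}Y_1'$ has codimension at most $t+2$ in both direction spaces. By (1), each of $Y_1,Y_1'$ meets each of $Y_2,Y_2'$ in at most $2^{d-3}$ points. So $f_1+f_1'=f_2+f_2'$ has level $d$ and weight less than $2^d$, and it vanishes. ∎

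Take $t=t(\varepsilon)$. For $0<w\le(3-\varepsilon)2^d$, Proposition 5 and Lemma 6 give the exact identity
$$\mathcal A(w)=n_0(w)+n_1(w)+\tfrac12n_2(w).\tag{2}$$
Here $n_0(w)$ counts the words of $C$ of weight $w$ and width at most $T$. The numbers $n_1(w)$ and $n_2(w)$ count the words of $C$ of weight $w$ equipped with, respectively, a wide carrier and a wide splitting.

## 5. Proof of Theorem 1

We compute the three terms of (2). In this section, "bounded" and $O(\cdot)$ allow dependence on $t$. There are $Nm^{O(1)}$ pairs $(A,B)$ with $|B|$ bounded.

Let LTA be the group of substitutions $x_i\mapsto x_i+(\text{an affine function of }x_1,\dots,x_{i-1})$. It preserves $C$ [1], as well as weights and widths. Since $C$ is spanned by monomials, we may partition the monomials of a function into groups and test each group for membership separately.

### 5.1 Normal form and $n_0$

For a partition $[m]=A\sqcup B\sqcup D$, let $G(A,B)\subseteq\mathrm{LTA}$ consist of the substitutions $\gamma$ such that:

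- for $a\in A$, $\gamma x_a+x_a$ is affine in the $x_j$ with $j<a$ and $j\notin A$;
- for $b\in B$, $\gamma x_b+x_b$ is linear in the $x_j$ with $j<b$ and $j\in D$;
- for $j\in D$, $\gamma x_j=x_j$.

Then $|G(A,B)|=2^{e(A,B)}$.

**Lemma 7.** Triples $(A,B,\gamma)$ with $\gamma\in G(A,B)$ correspond bijectively to pairs $(Y,P)$, where $Y$ is a flat and $P$ is a subspace of $\operatorname{dir}Y$. The flat $Y$ is defined by $\gamma x_a=1$ for $a\in A$. The subspace $P$ is the common kernel of the linear parts of the $\gamma x_i$ with $i\in A\cup B$.

*Proof.* Use reduced echelon form, with the largest index as pivot. The pivots of $(\operatorname{dir}Y)^\perp$ form $A$, and those of $P^\perp$ form $A\cup B$. The equations $\gamma x_a=1$ are the unique reduced equations of $Y$. The $\gamma x_b$ are the members of the unique reduced basis of $P^\perp$ with pivots in $B$. ∎

Apply this to $(Y(f),P(f))$. Every nonzero $f$ is then uniquely of the form
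$$f=\gamma\big(x_Ag(\mathbf x_B)\big),\qquad\gamma\in G(A,B),\quad g\text{ reduced}.\tag{3}$$
Here $\kappa(f)=|B|$ and $\operatorname{wt}f=2^{|D|}\operatorname{wt}g$. Therefore
$$n_0(w)=\sum_{A,B:\ |B|\le T}2^{e(A,B)}\,\#\{g\text{ reduced}:x_Ag(\mathbf x_B)\in C,\ 2^{|D|}\operatorname{wt}g=w\}.$$
One pass over the triples $(A,B,g)$ computes this for all $w$ in time $Nm^{O(1)}$.

### 5.2 Carriers

Apply Lemma 7 to $(Y_W,P_W)$, and write $y=\mathbf x_B$ and $z=\mathbf x_D$. Then $|B|\le t$. In the coordinates $\gamma x_i$, we have $W=\{x_A=1,\ y\in U\}$ for a flat $U\subseteq\mathbb F_2^B$ of dimension $d+2-|D|$. All derivatives of $f$ in the $z$-directions are affine on $W$ and zero elsewhere. So $f$ has a unique expression
$$f=\gamma\Big(x_A\big(h(y)+1_U(y)q(y,z)\big)\Big),\qquad q=\sum_jz_j\lambda_j(y)+\sum_{i<j}c_{ij}z_iz_j.$$
Here $\lambda_j$ lies in the space $\operatorname{Aff}(U)$ of affine functions on $U$.

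Conversely, such data give back the prescribed $Y_W$ and $P_W$ exactly when:

- $U\cup\operatorname{supp}h$ affinely spans $\mathbb F_2^B$;
- no nonzero $a\in\operatorname{dir}U$ has $\partial_ah\in1_U\operatorname{Aff}(U)$.

Neither condition involves $q$. We enumerate all $(A,B,U,h)$ that satisfy them and have $x_Ah\in C$, each with multiplicity $2^{e(A,B)}$.

Group monomials by their $z$-part. Then $f\in C$ exactly when both of the following hold:

- each $\lambda_j$ lies in the subspace $\Lambda_j=\{\lambda:x_Az_j1_U\lambda\in C\}$;
- $c_{ij}=0$ unless $ij$ is an edge of the graph on $D$ defined by $x_Az_iz_j1_U\in C$.

Since $I$ is decreasing, lowering an endpoint of an edge gives an edge. In an induced subgraph, consider the smallest and largest vertices. If they are adjacent, the smallest is adjacent to all others. If they are not, the largest is isolated. Hence the graph can be built by successively adding vertices that are either isolated or adjacent to all previous vertices.

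For fixed $(A,B,U,h)$, the weight of $f$ is determined by the sums $S(y)=\sum_z(-1)^{q(y,z)}$ for $y\in U$. The width $\kappa(f,W)$ is $|B|$ plus the codimension of the space of $z$-periods of $q$. Both depend only on the isomorphism class of $(Z,q_0,\lambda)$, where
$$Z=\mathbb F_2^D,\qquad q_0=\sum_{i<j}c_{ij}z_iz_j,\qquad\lambda(z)=\sum_jz_j\lambda_j\in\operatorname{Aff}(U).$$

**Lemma 8.** Every such triple has an orthogonal decomposition $Z=Z_0\oplus H^\alpha\oplus\mathbb F_2^\beta$ with $\dim Z_0\le3t+6$. Here $q_0=\sum_{i\le\alpha}u_iv_i$ on $H^\alpha$, $q_0=0$ on $\mathbb F_2^\beta$, and $\lambda$ vanishes on both of these summands.

*Proof.* Split off hyperbolic planes contained in $\ker\lambda$ for as long as possible. A nondegenerate quadratic space of dimension at least four over $\mathbb F_2$ contains a hyperbolic plane. So, in the remaining space, the polar form has rank at most 2 on $\ker\lambda$. This kernel has codimension at most $t+1$, so the radical of the polar form has codimension at most $2t+4$. The form $q_0$ is linear on the radical. The radical vectors killed by both $q_0$ and $\lambda$ thus form a subspace of codimension at most $3t+6$. Split it off. ∎

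There are $O(m^2)$ descriptions $(Z_0,q_0|_{Z_0},\lambda|_{Z_0},\alpha,\beta)$. We assign one description to each $q$, and maintain the number of $q$ with each description as vertices are added. Descriptions need not be canonical.

Adding vertex $j$ adds $z_j(\lambda_j(y)+\xi(z))$ to $q$, with $\lambda_j\in\Lambda_j$. For an isolated vertex, $\xi=0$. Otherwise $\xi$ ranges over all linear forms on the current space, and we treat its three restrictions separately.

- On $Z_0$, enumerate the boundedly many possibilities.
- On $\mathbb F_2^\beta$, it is zero or, in $2^\beta-1$ ways, equivalent to the first coordinate.
- On $H^\alpha$, it is zero or equivalent to $u_1$ or to $u_1+v_1$. Indeed, by Witt's theorem, isometries act transitively on the nonzero vectors with a given value of $q_0$. The last two cases occur in $2^{2\alpha-1}+2^{\alpha-1}-1$ and $2^{2\alpha-1}-2^{\alpha-1}$ ways, respectively.

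Move $z_j$, and the at most three further coordinates involved, into $Z_0$. Then apply Lemma 8 to this space of bounded dimension by exhaustive search. The whole recursion takes time $m^{O(1)}$ for each $(A,B,U,h)$. So all values $n_1(w)$ are computed in time $Nm^{O(1)}$.

### 5.3 Splittings

Let $f_i=\gamma_i(x_{A_i}g_i(\mathbf x_{B_i}))$ for $i=1,2$, with $g_i$ reduced and $\gamma_i\in\mathrm{LTA}$. Homogenise affine forms by replacing the constant 1 with a new variable $x_0$. Put
$$X=\{(x_0,x):\gamma_ix_a=x_0\text{ for }a\in A_i,\ i=1,2\},\qquad\varphi=(x_0,\gamma_1\mathbf x_{B_1},\gamma_2\mathbf x_{B_2})|_X.$$
Then $X$ is the intersection of the linear spans of $\{1\}\times Y_1$ and $\{1\}\times Y_2$, and $\ker\varphi\cong P_1\cap P_2$. With $p=\dim\ker\varphi$ and $R=\operatorname{im}\varphi$, we obtain
$$\begin{aligned}
\operatorname{wt}(f_1+f_2)&=\operatorname{wt}f_1+\operatorname{wt}f_2-2^{p+1}\#\{(1,y_1,y_2)\in R:g_1(y_1)=g_2(y_2)=1\},\\
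\kappa(f_1,f_2)&=2m+1-|A_1|-|A_2|-2p-\dim R.
\end{aligned}$$
So it suffices to count pairs according to $(p,R)$.

More generally, call a linear map $\varphi:X\to\mathbb F_2^u$, with $u$ bounded and $\dim X\le m+1$, a *register*. Its *state* is $(p,R)=(\dim\ker\varphi,\operatorname{im}\varphi)$. We use four operations.

1. Replace $X$ by $X\oplus\mathbb F_2$ and append the new coordinate to $\varphi$. The state becomes $(p,R\times\mathbb F_2)$.
2. Append an independent uniformly random linear form on $X$. With probability $1-2^{-p}$ it is nonzero on $\ker\varphi$, and the state becomes $(p-1,R\times\mathbb F_2)$. Otherwise $p$ is unchanged, and $R$ becomes the graph of a uniformly random linear form on $R$.
3. Restrict $X$ by linear equations in the coordinates of $\varphi$. This cuts down $R$ and preserves $p$.
4. Compose $\varphi$ with a linear map $\psi$. The state becomes $(p+\dim(R\cap\ker\psi),\psi R)$.

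Under these operations the state is a Markov chain with $O(m)$ states and explicit transition matrices.

If $f_1+f_2\in C$, then either both pieces lie in $C$ or neither does.

#### Case (a): both pieces lie in $C$

The set of pieces in $C$ is LTA-invariant. Averaging over LTA in (3), we may sum over the triples $(A_i,B_i,g_i)$ for which $x_{A_i}g_i$ is a piece in $C$, with multiplicity $2^{e(A_i,B_i)}$, and take $\gamma_1,\gamma_2$ independent and uniform in LTA.

Then $\gamma_ix_k=x_k+\xi_{ik}$, where the $\xi_{ik}$ are independent uniform linear forms in $x_0,\dots,x_{k-1}$. Start with the register $x_0$. For $k=1,\dots,m$:

- append $\xi_{1k}$ and $\xi_{2k}$, and then introduce $x_k$;
- if $k\in A_i$, impose $x_k+\xi_{ik}=x_0$;
- if $k\in B_i$, keep $x_k+\xi_{ik}$ in the register;
- forget the other new entries.

This produces $(X,\varphi)$.

To avoid a cost of $N^2$ for the pairs $(A_1,A_2)$, we use Yates's method of summing one coordinate at a time. Fix $B_i$, $g_i$ and $|A_i|$, for which there are $m^{O(1)}$ choices. Encode $A_1,A_2$ by $a,b\in\{0,1\}^m$. Let $u_1(a)$ and $u_2(b)$ be their multiplicities, taken to be zero for excluded sets. The transition matrix at step $k$ has the form $M_k(a_k,b_k)$. If $v$ is the initial state vector, we need
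$$\sum_{a,b}u_1(a)u_2(b)\;vM_1(a_1,b_1)\cdots M_m(a_m,b_m).$$
Set $F_0(a)=u_1(a)v$ and
$$F_k(b_1,\dots,b_k,a_{k+1},\dots,a_m)=\sum_{a_k}F_{k-1}(b_1,\dots,b_{k-1},a_k,\dots,a_m)\,M_k(a_k,b_k).$$
The required vector is $\sum_bu_2(b)F_m(b)$. Each table $F_k$ has $N$ rows, so the time is $Nm^{O(1)}$.

#### Case (b): neither piece lies in $C$

Put both pieces in the normal form (3). Order the monomials $x_M$ by $\sum_{i\in M}2^i$. An element of LTA preserves $C$ and sends $x_M$ to $x_M$ plus smaller monomials. It therefore preserves the largest monomial of a function that lies outside $C$.

This monomial $x_M$ is the same for $f_1$ and $f_2$, so $A_i\subseteq M\subseteq A_i\cup B_i$ for both $i$. With $B=B_1\cup B_2$, it follows that
$$A_1\setminus B=A_2\setminus B=:A.$$
Only $Nm^{O(1)}$ choices of the two triples $(A_i,B_i,g_i)$ remain, and we enumerate them. By LTA-invariance we take $\gamma_1$ to be the identity and multiply by $2^{e(A_1,B_1)}$. It remains to count $\gamma_2\in G(A_2,B_2)$.

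Put $D=[m]\setminus(A\cup B)$, $y=\mathbf x_B$ and $z=\mathbf x_D$. We can write $\gamma_2y=\sigma(y+\sum_jz_jv_j)$, where $\sigma$ is an invertible lower triangular affine map of $\mathbb F_2^B$. Enumerate the boundedly many $\sigma$. For fixed $\sigma$, the remaining parameters of $\gamma_2$ vary independently:

- for $j\in D$, the vector $v_j$ ranges over a known subspace of vectors supported on $\{b\in B:b>j\}$;
- for $a\in A$, the form $\ell_a=\gamma_2x_a+x_a$ ranges over the affine forms in the $x_j$ with $j<a$ and $j\notin A_2$.

For known functions $G_1,G_2$ on $\mathbb F_2^B$, we then have
$$f_1=x_AG_1(y),\qquad f_2=\prod_{a\in A}\big(x_a+\ell_a(y,z)\big)\cdot G_2\Big(y+\sum_jz_jv_j\Big).$$

**Lemma 9.** We have $f_1+f_2\in C$ if and only if:

(i) $x_A(G_1+G_2)\in C$;

(ii) $x_Az_j\,\partial_{v_j}G_2\in C$ for every $j\in D$;

(iii) $x_{A-a}\,\ell_aG_2\in C$ for every $a\in A$.

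*Proof.* LTA acts on functions modulo $C$. Conditions (ii) and (iii) say that the substitutions $y\mapsto y+z_jv_j$ and $x_a\mapsto x_a+\ell_a$, which lie in LTA, each fix the class of $x_AG_2$. Applying all those of the first kind and then all those of the second produces $f_2$. With (i), this proves sufficiency.

For necessity, write $\ell_a=\lambda_a(y)+\sum_jc_{aj}z_j$. Expand $f_1+f_2$ in the variables outside $B$. The coefficients of $x_A$, $x_Az_j$, $x_{A-a}$ and $x_{A-a}z_j$ are, respectively,
$$G_1+G_2,\qquad\partial_{v_j}G_2,\qquad\lambda_aG_2,\qquad c_{aj}G_2+(\lambda_a+c_{aj})\partial_{v_j}G_2.$$
Each of the four corresponding terms lies in $C$. The first two give (i) and (ii). Applying the LTA substitution $x_a\mapsto x_a+\lambda_a+c_{aj}$ to (ii) shows that $x_{A-a}z_j(\lambda_a+c_{aj})\partial_{v_j}G_2\in C$. The fourth term then gives $c_{aj}x_{A-a}z_jG_2\in C$. Summing over $j$ and adding the third term gives (iii). ∎

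Condition (i) is a single test. Condition (ii) restricts $v_j$ to a subspace $K_j$, since it is a stabiliser condition. Condition (iii) restricts $\ell_a$ to a subspace $L_a$.

Grouping monomials by their $z$-part shows that $L_a$ is spanned by some forms in $(x_0,y)$ together with some of the $z_j$. Since $I$ is decreasing, $L_a\subseteq L_{a'}$ for $a<a'$. Choose a basis of the forms in $(x_0,y)$ adapted to this chain. This basis and the $z_j$ can then be ordered so that every $L_a$ is spanned by an initial segment.

Choose the $v_j\in K_j$ and $\ell_a\in L_a$ independently and uniformly. Introduce the coordinates in the order just described, keeping in the register the basis forms introduced so far and the running sum $\sum z_jv_j$.

- When $z_j$ is introduced, average over $v_j\in K_j$, update the running sum, and forget $z_j$.
- When the initial segment spanning $L_a$ is complete, $\ell_a$ restricts to a uniform linear form on the current space. Append it, impose $\ell_a=0$, and forget it.

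For $a\in A$, the two equations defining $X$ say precisely that $x_a=x_0$ and $\ell_a=0$. The remaining equations, and all coordinates of $\varphi$, are linear functions of $(x_0,y,\sum z_jv_j)$. So operations 3 and 4 now give the distribution of $(p,R)$. Multiplying by $\prod_j|K_j|\prod_a|L_a|$ converts probabilities into counts. This costs $m^{O(1)}$ for each enumerated choice.

Thus all values $n_2(w)$ are computed in time $Nm^{O(1)}$. Every number used in this section is a dyadic rational with $O(m^2)$ bits. Together with (2), this proves Theorem 1. ∎

## 6. Proof of Theorem 2

**Finiteness of $\mathcal G$.** Take $t=t(1)$. Let $g\in\mathcal G$ have $k$ variables and degree $s$. For this argument put $d=k-s$. Then $g$ has level $d$, weight $2^{d+1}$ and width $k$. If $k>T$, Proposition 5 gives a wide splitting or a wide carrier.

For a wide splitting, (1) gives $\operatorname{wt}f_1+\operatorname{wt}f_2\le2^{d+1}+2^{d-5}$. By (KT), both pieces are indicators of $d$-dimensional flats. This is excluded by the definition of $\mathcal G$.

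For a wide carrier $W$, the support of $g$ is not contained in $W$, since $s\ge3$. So some affine $\ell$ vanishing on $W$ has $\ell g\ne0$, and $g$ has weight at least $2^{d-1}$ outside $W$. In the notation of Section 5.2,
$$6t+9<\kappa(g,W)\le t+(3t+6)+2\alpha.$$
Hence $\alpha\ge3$ and $|S(y)|\le2^{|D|-3}$ for all $y\in U$. The weight inside $W$ is therefore at least $\frac7{16}|W|=\frac742^d$. The total exceeds $2^{d+1}$, a contradiction. So $k\le T$, and $\mathcal G$ is finite.

**The count.** Let $f\in C$ have weight $2^{d+1}$, and write $\dim Y(f)=d+s$.

If $s=1$, then $f$ is the indicator of a flat. By (3), these words give the first sum.

If $s=2$, then $f=\gamma(x_Aq)$ uniquely, with $A\in I_{r-2}$, $\gamma\in G(A,\varnothing)$, and $q$ a balanced quadratic of rank $2\mu\ge2$ in the other variables. Conversely, every such $q$ has spanning support. There are $\mathsf Q_\mu(A)$ allowed quadratic parts and $2^{n(A)+1}$ allowed affine parts. By (Q), exactly $2^{2\mu+1}$ affine parts make $q$ unbalanced. They involve only variables occurring in the quadratic part, so all of them are allowed. This gives the second sum. (Words of these first two kinds also appear among the families in [6].)

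Now let $s\ge3$, and suppose that $f$ is the sum of the indicators of two $d$-dimensional flats. They are disjoint, and their direction spaces meet in dimension $d-\nu$, where $\nu=s-1\ge2$. The pair is unique: any other $d$-dimensional flat in their union would meet them in two parallel halves, forcing $\nu\le1$. We count ordered pairs and divide by two.

*Both flats lie in $C$.* Use Case (a) with $B_1=B_2=\varnothing$, $A_1=A$ and $A_2=A'$. For each $k\in A\cup A'$, one equation determines $x_k$. Each $k\in A\cap A'$ contributes one further independent uniform equation in $x_0$ and the $x_j$ with $j<k$ and $j\notin A\cup A'$.

The intersection is thus given by a uniformly random affine system with $|A\cap A'|$ equations and coefficient matrix supported on $\Phi(A,A')$. If this matrix has rank $\rho$, then $\nu=\rho+|A\setminus A'|$. The system is inconsistent with probability $1-2^{\rho-|A\cap A'|}=1-2^{\nu-r}$. This gives the third sum.

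*Neither flat lies in $C$.* By Case (b), $A_1=A_2=A\notin I$. By Lemma 9, $\ell_a$ may involve $z_j$ exactly when $(a,j)\in\Phi(A)$; the condition $j<a$ is automatic because $A\notin I$. It may have a constant term exactly when $A-a\in I$, and this holds for every nonempty row of $\Phi(A)$. For a coefficient matrix of rank $\nu$, exactly $2^{k(A)}-2^\nu$ choices of constants make the system $(\ell_a=0)_{a\in A}$ inconsistent. This gives the fourth sum.

Finally, for $s\ge3$ the function $g$ in (3) has density $2^{1-s}$. Its degree is exactly $s$, since by (KT) a smaller degree would make its support a proper flat. If $f$ is a sum of two $d$-dimensional flats, each period of $f$ preserves both, because the pair is unique and the flats are not parallel. So $f$ is such a sum exactly when $g$ is a sum of two flats of codimension $s$. The remaining words are therefore those with $g\in\mathcal G$ and $|A|=r-s$. By (3), they give the last sum. ∎

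The coefficients in Theorem 2 satisfy standard rank recursions (cf. [18]). Each $\Phi$ has nested columns. If columns are added in increasing height, a column of height $h$ acts by
$$\mathsf R_\rho\leftarrow2^\rho\mathsf R_\rho+(2^h-2^{\rho-1})\mathsf R_{\rho-1}.$$
For $\mathsf Q_\mu$, build the graph of allowed entries as in Section 5.2. An isolated vertex changes nothing, and a vertex adjacent to all $h$ previous vertices acts by
$$\mathsf Q_\mu\leftarrow4^\mu\mathsf Q_\mu+(2^h-4^{\mu-1})\mathsf Q_{\mu-1}.$$
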